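\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\hspace{0.5em}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\hf}{\mathfrak h}
\newcommand{\KZ}{K_{\Z_2}}
\newcommand{\inda}{\operatorname{ind}_{\mathrm a}}
\newcommand{\indt}{\operatorname{ind}_{\mathrm t}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\matr}[1]{\begin{pmatrix}#1\end{pmatrix}}
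\newcommand{\smatr}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Self-adjoint local boundary problems of arbitrary order.\\ Family index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a $K^1$-valued index theorem for families of self-adjoint elliptic differential
operators of any order $m$, with normal Shapiro--Lopatinskii boundary conditions,
on compact manifolds of any dimension $n\ge2$.
If the manifolds are oriented and $m+n$ is odd, we compute the index, including its torsion part,
from the symbols over the boundary alone. For $m=1$, $n=2$ this is Prokhorova's theorem.
Examples show that normality, orientability, and the parity condition cannot be omitted.
We also show that, on connected manifolds, the index classifies families up to homotopy
and addition of invertible families.
\end{abstract}

\tableofcontents

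\section*{Preface}
\addcontentsline{toc}{section}{Preface}

On closed manifolds, the index of a family of elliptic operators is determined by the principal symbols.
This holds both for the $K^0$-valued index \cite{AS} and for the $K^1$-valued index of self-adjoint
families \cite{APS}. The $K^0$-theory was carried over to manifolds with boundary in \cite{AB,BdM,MSS}.
Its self-adjoint counterpart has been developed mainly for operators of order one.

\sub{Operators of order one.}
Spectral flow and higher spectral flow of Dirac operators with local boundary conditions
were studied in \cite{P1,KN,GL,Yu}.
Prokhorova \cite{P2} treated all first order operators on an oriented surface.
She expressed the family index through a vector bundle over the boundary and proved that the index is universal.
She described these results as a step towards an index theorem for general classical self-adjoint problems.

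The strongest later result known to us is due to Ivanov \cite{I1}.
He proved an index theorem for operators of order one, including some pseudo-differential ones, in every dimension,
with boundary conditions given by bundle maps.
His topological index involves the symbol over the whole manifold.
He reduced it to the boundary for the class of Dirac-like problems; see \cite[Section 15]{I1} and \cite{I2}.

\sub{Operators of higher order.}
Here the boundary conditions contain tangential derivatives, so their kernel symbols depend on the covector.
Ivanov showed that pseudo-differential boundary conditions can have an index
which the principal symbols do not determine \cite[Section 13]{I1}.
Abstract relative index theorems, which compare extensions of one family of operators, are available
in any order \cite{I2,P3}.
Engel and Lyko \cite{EL} associated $K$-homology classes with certain self-adjoint problems of any order.
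These results do not give a formula for the index in terms of symbols.

\sub{Family index.}
We obtain such a formula for differential operators of all orders, with normal differential boundary conditions.
We then extend the boundary formula of \cite{P2} to all pairs $(m,n)$ with $m+n$ odd,
and show that no boundary formula exists for the remaining pairs.
No Dirac type assumption is made, so this extension is new also for $m=1$.
Finally, we extend the stable classification theorem of \cite{P2} to all orders and dimensions.

\sub{Sources of the method.}
Our symbol class is built with the linearization and the homotopies of Atiyah and Bott \cite{AB},
applied to a problem with a parameter in the sense of \cite{AV}.
The index theorem is proved by a semiclassical limit, following \cite{Co,ENN}.
For non-self-adjoint boundary problems this was done by Aastrup, Nest, and Schrohe \cite{ANS1,ANS2}.
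Our algebras $\Sigma$ and $\D$ are family versions of theirs, described in a way suited to resolvents.
The averaging over signs in Proposition \ref{prop:ext} comes from the theory of Roe algebras \cite{ST}.

The antipodal map has long been used to obtain parity results, usually up to torsion \cite{Gi,SS}.
A boundary formula for the ordinary index of Dirac operators in odd dimensions is in \cite{Fr}.
The splitting used in the appendix is a form of the equivariant Thom isomorphism; compare \cite{At,Ka}.
Lemma \ref{lem:border} is a variant of the existence theorem for spectral sections \cite{MP,LP}.

\section{Introduction}

\sub{Conventions.}
We fix a compact Hausdorff space $X$ and a locally trivial bundle $M\to X$ of compact smooth manifolds $M_x$
of dimension $n\ge2$. Their boundaries, which may be empty, form a bundle $Y\to X$, and $M^\circ=M\setminus Y$.
Tangent spaces, distances, and differential operators are taken along the fibers.
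As in \cite{AS}, bundles, metrics, and coefficients are smooth along the fibers
and continuous in $x$ in the $C^\infty$-topology.

We choose a metric which is a product on a collar of $Y$. This loses no generality, because a density can be
absorbed into the Hermitian structure of a bundle.
The inward normal coordinate is $t$, and covectors on the collar are written as $\xi=(\eta,\tau)$,
with $\eta\in T^*Y$ and $\tau$ dual to $t$. The operator $D_t=-i\partial_t$ has symbol $\tau$.

$K$-theory has compact supports. We identify $K_1(C_0(Z))$ with $K^1(Z)=K^0(Z\times\R)$
by sending an invertible $k$, tending to $1$ at infinity, to the class of
\begin{equation}\label{eq:susp}
 \tfrac{1+\lambda}2+\tfrac{1-\lambda}2\,k,\qquad -1<\lambda<1 .
\end{equation}
The Atiyah--Singer topological index homomorphisms are denoted by
\[
 \Ind_M\colon K^1(T^*M^\circ)\to K^1(X),\qquad \Ind_Y\colon K^1(T^*Y)\to K^1(X).
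\]

\sub{Index theorem.}
By a \emph{self-adjoint family} $\gamma=(A,B)$ we mean a family of elliptic differential operators $A$ of order $m\ge1$
with normal elliptic differential boundary conditions $B$, whose realizations $A_B$ are self-adjoint.
The precise conditions are listed in Section \ref{sec:bvp}.
The Cayley transform of $A_B$ defines $\inda(\gamma)\in K^1(X)$.
In Section \ref{sec:top} we write down a matrix function of the principal symbols of $A$ and $B$.
It defines a class $[\gamma]\in K^1(T^*M^\circ)$, and we put $\indt(\gamma)=\Ind_M[\gamma]$.

\medskip\noindent\textbf{Theorem \ref{thm:ind}.}
\textit{Every self-adjoint family $\gamma$ satisfies $\inda(\gamma)=\indt(\gamma)$.}

\sub{Reduction to the boundary.}
Let $a$ and $b$ be the principal symbols of $A$ and $B$.
Let $P^+(\eta,\lambda)$ be the Calder\'on projection of the ordinary differential operator $a(\eta,D_t)+i\lambda$.
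The restriction of $bP^+$ to $\Ker b$ is invertible for $(\eta,\lambda)\neq0$.
It is equivariant for the involution $(\eta,\lambda)\mapsto(-\eta,(-1)^m\lambda)$, and so defines a class
\[
 \Phi(\gamma)\in\KZ^0(T^*Y\times\R).
\]
Suppose that $m+n$ is odd and that the fibers are oriented, by which we mean that the vector bundle $TM$ is oriented.
Then equivariance splits the class underlying $\Phi(\gamma)$ into two summands, which we call its halves.
The orientation selects one of them, $\hf\,\Phi(\gamma)\in K^1(T^*Y)$.

\medskip\noindent\textbf{Theorem \ref{thm:bd}.}
\textit{If $m+n$ is odd and the fibers are oriented, then $\inda(\gamma)=\Ind_Y\bigl(\hf\,\Phi(\gamma)\bigr)$.}
\medskip

For $m=1$ and $n=2$ one of the halves is, up to sign, Prokhorova's bundle $F$ times the Bott class.
Thus we recover \cite[Theorem 10.3]{P2}.

\sub{Universality.}
The next result extends \cite[Theorem 11.1]{P2}. The homotopy that it provides changes only terms of order zero.

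\medskip\noindent\textbf{Theorem \ref{thm:uni}.}
\textit{Let the fibers be connected. Two self-adjoint families of the same order have equal indices
if and only if, after invertible families are added to them, they differ by a bundle endomorphism.}
\medskip

We do not determine here which elements of $K^1(X)$ occur as indices for given $M$ and $m$.

\sub{The hypotheses.}
Section \ref{sec:ex} contains three counterexamples.
Without normality the principal symbols do not determine the index, even for the scalar Laplacian on an annulus.
Whenever $m+n$ is even, the boundary data do not determine it.
They also fail to determine it for first order operators on the M\"obius band.

\section{Elliptic local boundary value problems}\label{sec:bvp}

\sub{Self-adjoint families.}
Let $E$ be a Hermitian vector bundle over $M$ with a unitary connection, and put $r_ku=(D_t^ku)|_Y$.
Let $A$ be a differential operator of order $m$ on $E$.
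A boundary condition is a collection $B=(B_0,\dots,B_{m-1})$, where
\[
 B_j=\sum_{k\le j}B_{jk}\,r_k
\]
and $B_{jk}$ is a differential operator on $Y$ of order at most $j-k$ from $E|_Y$ to a bundle $G_j$, possibly zero.
Put $G=\bigoplus G_j$. Let $a(\xi)$ and $b_{jk}(\eta)$ be the homogeneous symbols of degrees $m$ and $j-k$.
We call $\gamma=(A,B)$ a \emph{self-adjoint family} if the following conditions hold.
\begin{itemize}
\item[(N)] Normality. The bundle maps $B_{jj}$ are surjective.
\item[(E)] Ellipticity. The symbol $a(\xi)$ is invertible for $\xi\ne0$. For $\eta\ne0$ the map
 $u\mapsto\bigl(\sum_k b_{jk}(\eta)D_t^ku(0)\bigr)_j$ is a bijection from the space of solutions of
 $a(\eta,D_t)u=0$ decaying at $+\infty$ onto the fiber of $G$.
\item[(S)] Self-adjointness. On each $M_x$, the operator $A_B$ given by $A$ on the domain
 $\{u\in H^m\colon Bu=0\}$ is self-adjoint in $L^2$.
\end{itemize}
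For $m=1$ such a condition is given by a subbundle of $E|_Y$, as in \cite{P2,I1}.

\sub{Correction of boundary values.}
For $0<h\le1$ we use the following norms on $M_x$ and on its boundary:
\[
 \|u\|_{l,h}^2=\sum_{k\le l}\|h^k\nabla^ku\|^2,\qquad
 |g|_{l,h}=h^{1/2}\bigl\|(1+h^2\nabla^*\nabla)^{(2l-1)/4}g\bigr\| .
\]
In a chart dilated by $h^{-1}$ they become the usual norms of $H^l$ and $H^{l-1/2}$, up to uniform equivalence.
The trace theorem therefore holds with constants independent of $h$ and $x$.
That is, the map $u\mapsto(h^kr_ku)_{k<l}$ is bounded from $\|\cdot\|_{l,h}$ to $\sum_k|\cdot|_{l-k,h}$
and has a bounded right inverse. Below, $C$ denotes constants independent of $h$ and $x$.

\begin{lem}\label{lem:corr}
Given $g_j\in H^{m-j-1/2}(\partial M_x,G_j)$, there is $w\in H^m(M_x,E)$ such that
$h^jB_jw=g_j$ for all $j$ and $\|w\|_{m,h}\le C\sum_j|g_j|_{m-j,h}$.
\end{lem}

\begin{proof}
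By (N), the map $B_{jj}$ has a right inverse $B_{jj}'$. Define recursively
\[
 w_j=B_{jj}'\Bigl(g_j-\sum_{k<j}h^{j-k}B_{jk}w_k\Bigr).
\]
The operator $h^{j-k}B_{jk}$ is uniformly bounded from $|\cdot|_{m-k,h}$ to $|\cdot|_{m-j,h}$.
The trace theorem now gives $w$ with $h^jr_jw=w_j$ and with the required bound.
\end{proof}

\sub{Rescaling.}
Fix a small $d_0>0$. For $p\in Y$ let $\Omega_p$ be the inward half of $T_pM$, and put $d(p)=d_0$.
For $p\in M^\circ$ let $\Omega_p=T_pM$ and $d(p)=\min(d_0,\dist(p,Y))$.
If $p\in M_x$, define $\Theta_{p,h}\colon L^2(M_x,E)\to L^2(\Omega_p,E_p)$ by
\[
 (\Theta_{p,h}u)(z)=h^{n/2}\,\mathrm{Jac}(hz)^{1/2}\,u(\exp_phz)\quad\text{for } |hz|<d(p),
\]
and by zero elsewhere. Here $\mathrm{Jac}$ is the Jacobian of $\exp_p$, and $E$ is trivialized by radial
parallel transport. The operator $\Theta_{p,h}$ is a partial isometry.
In the coordinate $z$, the coefficients of $h^mA$ and $h^jB_j$ differ on bounded sets by $O(h)$, with all derivatives,
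from those of the principal parts frozen at $p$.

\sub{The model system.}
Over $Y$ write $a(\eta,\tau)=\sum_k a_k(\eta)\tau^k$, and put
\[
 \zeta=(\eta,\lambda)\in T^*Y\times\R,\qquad \rho=(1+|\eta|^2)^{1/2}.
\]
With a function $u(t)$ associate its \emph{jet} $v=(v_0,\dots,v_{m-1})$, where $v_k=\rho^{-k}D_t^ku$.
It takes values in the sum $E^m$ of $m$ copies of $E$.
The equation $(a(\eta,D_t)+i\lambda)u=f$ is equivalent to
\begin{equation}\label{eq:sys}
 (\rho^{-1}D_t-H(\zeta))\,v=(0,\dots,0,\rho^{-m}a_m^{-1}f),
\end{equation}
where $(Hv)_k=v_{k+1}$ for $k<m-1$ and
\[
 (Hv)_{m-1}=-a_m^{-1}\Bigl(i\lambda\rho^{-m}v_0+\sum_{k<m}a_k(\eta/\rho)v_k\Bigr).
\]
Define $b(\eta)\colon E^m\to G$ by $(bv)_j=\sum_kb_{jk}(\eta/\rho)v_k$, and let $L(\eta)=\Ker b(\eta)$.
By (N), $b(\eta)$ is surjective for every $\eta$, including $\eta=0$. So $L$ is a vector bundle over $T^*Y$.
Let $a_b(\eta)$ be the operator $a(\eta,D_t)$ on those $u\in H^m(\R_+,E_p)$ whose jet at $0$ lies in $L(\eta)$.

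Since $a$ is self-adjoint and elliptic, $H(\zeta)$ has no real eigenvalues for $\zeta\ne0$.
For any matrix $H$ without real eigenvalues, let $C^+(H)$ and $C^-(H)$ be its spectral subspaces
for the upper and lower half-planes. We abbreviate $C^\pm(H(\zeta))$ to $C^\pm(\zeta)$.
These are the spaces of initial jets of the solutions decaying at $\pm\infty$.

Put $\iota\zeta=(-\eta,(-1)^m\lambda)$, and let $\nu$ act on $E^m$ by $(\nu v)_k=(-1)^kv_k$. Homogeneity gives
\begin{equation}\label{eq:sym}
 H(\iota\zeta)=-\nu H(\zeta)\nu,\qquad L(-\eta)=\nu L(\eta),\qquad C^\pm(\iota\zeta)=\nu C^\mp(\zeta).
\end{equation}

\begin{prop}\label{prop:trans}
The operator $a_b(\eta)$ is symmetric for every $\eta$. For every $\zeta\ne0$,
\[
 E^m=C^+(\zeta)\oplus L(\eta)=C^-(\zeta)\oplus L(\eta).
\]
\end{prop}

\begin{proof}
Fix $p\in Y$. Let $u,u'$ be Schwartz functions on $\Omega_p$ which satisfy the principal boundary conditions frozen at $p$.
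Let $u_h$ be $\Theta_{p,h}^*u$ multiplied by a fixed cutoff function, equal to $1$ near $p$ and supported in the chart.
Then $|h^jB_ju_h|_{m-j,h}=O(h)$.
By Lemma \ref{lem:corr}, a correction of size $O(h)$ in the norm $\|\cdot\|_{m,h}$ moves $u_h$ into $\dom A_B$.
Do the same for $u'$, use the symmetry of $h^mA_B$, and let $h\to0$. This gives
\[
 \langle a(p,D)u,u'\rangle=\langle u,a(p,D)u'\rangle .
\]

Let $\omega_\eta$ be the boundary form in Green's formula for $a(\eta,D_t)$, viewed as a form on jets.
The initial jets $l(\eta)$, $l'(\eta)$ of the tangential Fourier transforms of $u$, $u'$ can be any
smooth compactly supported sections of $L$ over $T_p^*Y$.
The identity above says that $\int\omega_\eta(l(\eta),l'(\eta))\,d\eta=0$.
Hence $\omega_\eta$ vanishes on $L(\eta)$ for all $\eta$, which is the first claim.

For $\lambda=0$ the second claim follows from (E) and \eqref{eq:sym}.
In particular, the rank of $L$ is half that of $E^m$.
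Let $\lambda\ne0$, and let $u$ be a solution decaying on one of the two half-lines, with initial jet in $L$.
On that half-line the number $\langle a(\eta,D_t)u,u\rangle=-i\lambda\|u\|^2$ is real, so $u=0$.
Thus $L$ meets both $C^+$ and $C^-$ trivially. Since $C^+\oplus C^-=E^m$, counting dimensions finishes the proof.
\end{proof}

\section{The analytical index}

The continuous sections of the field $x\mapsto L^2(M_x,E)$ form a Hilbert $C(X)$-module $\HH(E)$.
Its algebra of compact operators $\K(E)$ consists of the norm continuous families of compact operators,
and $K_1(\K(E))=K^1(X)$.

\begin{prop}\label{prop:cont}
The resolvent $(A_B+i)^{-1}$ belongs to $\K(E)$. For $0<h\le1$,
\begin{equation}\label{eq:apriori}
 \|(h^mA_B+i)^{-1}f\|_{m,h}\le C\|f\| .
\end{equation}
\end{prop}

\begin{proof}
By (S) and Lemma \ref{lem:corr}, the operator
$(A+i,B)\colon H^m\to L^2\oplus\bigoplus_jH^{m-j-1/2}$ is bijective.
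In a local trivialization it is norm continuous in $x$, and hence so is its inverse.
Together with Rellich's theorem, this proves the first claim.
It also gives $\|u\|_{H^m}\le C(\|Au\|+\|u\|)$ on $\dom A_B$.
For $u=(h^mA_B+i)^{-1}f$, both $\|u\|$ and $\|h^mAu\|$ are at most $\|f\|$.
So $h^m\|u\|_{H^m}\le C\|f\|$, and interpolation gives \eqref{eq:apriori}.
\end{proof}

Let $\kappa(z)=(z-i)(z+i)^{-1}=1-2i(z+i)^{-1}$. Following \cite{P2}, we define
\[
 \inda(\gamma)=[\kappa(A_B)]\in K_1(\K(E))=K^1(X).
\]
This class is additive and homotopy invariant, and it vanishes on invertible families.
It changes sign when $A$ is replaced by $-A$.

\section{The topological index}\label{sec:top}

\sub{Admissible pairs.}
Let $H$ be an endomorphism and $L$ a subspace of a Hermitian vector space.
Call $(H,L)$ \emph{admissible} if $H$ has no real eigenvalues and $C^+(H)$ is a complement of $L$.
For a complement $C$ of $L$, let $J(C,L)$ be equal to $i$ on $C$ and to $-i$ on $L$. Put $J_L=J(L^\perp,L)$.
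For an admissible pair, let $\Psi_s(H,L)$, $0\le s\le1$, be the broken line
\[
 H\ \longrightarrow\ J(C^+(H),L)\ \longrightarrow\ J_L .
\]
All the pairs $(\Psi_s(H,L),L)$ are admissible.
Indeed, along the first segment $C^+(H)$ stays invariant, the spectrum on it stays in the upper half-plane,
and the spectrum on the quotient stays in the lower one.
Along the second segment the operator is $i(2P-1)$, where $P$ is a projection with kernel $L$.
Thus $\Psi$ contracts the space of admissible $H$ to $J_L$, continuously in $L$.

By Proposition \ref{prop:trans}, the pair $(H(\zeta),L(\eta))$ is admissible for $\zeta\ne0$.
Choose a continuous family $H^s(\zeta)\in\End E^m$, $0\le s\le1$, such that
\begin{equation}\label{eq:Hs}
 H^0=H,\qquad H^1=J_L,\qquad H^s(\zeta)=\Psi_s(H(\zeta),L(\eta))\ \text{ for }|\zeta|\ge1 .
\end{equation}
Such families exist by Tietze's theorem, and they form a convex set.

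\sub{The symbol class.}
Let $\vartheta$ be the function $\tau/\rho$, extended to $T^*M$ by means of a cutoff function of $t$.
It is odd in $\xi$, and $|\vartheta|\le|\xi|$. Over $T^*M\times\R$ define $q\in\End E^m$ by
\begin{equation}\label{eq:q0}
 q\,v=\bigl((a(\xi)+i\lambda)v_0,\ \vartheta v_0-v_1,\ \dots,\ \vartheta v_{m-2}-v_{m-1}\bigr).
\end{equation}
It is invertible for $(\xi,\lambda)\ne0$.
Write $qv=(w_0,\dots,w_{m-1})$, so that $v_k=\vartheta^kv_0-\sum_{j=1}^k\vartheta^{k-j}w_j$.
Over $Y$, substitution gives
\[
 (\vartheta-H)v=\bigl(w_1,\dots,w_{m-1},\ \rho^{-m}a_m^{-1}w_0+\ell(w_1,\dots,w_{m-1})\bigr)
\]
with a linear map $\ell$ independent of $\lambda$.
Thus $\vartheta-H(\zeta)=N(\xi)\,q$, where $N(\xi)$ is invertible and independent of $\lambda$.

Attach an exterior collar to $M$, with the coordinate $s=-t$. Its cotangent bundle is
\[
 Z=\bigl(T^*M\times\{0\}\bigr)\cup\bigl(T^*M|_Y\times[0,1)\bigr).
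\]
Extend $q$ to $Z\times\R$ by the formula
\begin{equation}\label{eq:qs}
 q=N(\xi)^{-1}\bigl(\vartheta-H^s(\zeta)\bigr).
\end{equation}
This matrix is invertible if $|\zeta|\ge1$. For $|\zeta|\le1$ it is invertible if $|\tau|$ is large or $s$ is close to $1$.
So $q$ defines a class in $K^0(Z\times\R)=K^1(Z)$, which does not depend on the choices of $H^s$ and $\vartheta$.

The complement of $T^*M^\circ$ in $Z$ is $T^*M|_Y\times[0,1)$, whose $K$-groups vanish.
Extension by zero therefore identifies $K^1(T^*M^\circ)$ with $K^1(Z)$. We define
\[
 [\gamma]=[q]\in K^1(T^*M^\circ),\qquad \indt(\gamma)=\Ind_M[\gamma].
\]

\sub{An invertible representative.}
Write $q_\lambda$ and $H^s_\lambda$ for $q$ and $H^s$ at a fixed value of $\lambda$.
The pair $(H,L)$ is a continuous function of $(\eta/\rho,\lambda/\rho^m)$.
For $|\zeta|\ge1$ and $|\lambda|\le1$ this point stays in a compact subset of $T^*Y\times\R$ which avoids the zero section.
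By Proposition \ref{prop:trans} and homogeneity, the pair is admissible on this whole compact set.
It follows that
\begin{equation}\label{eq:cpt}
\begin{gathered}
 \text{the pairs $(H^s_{\pm1},L)$ stay in a compact set of admissible pairs,}\\
 H^s_1-H^s_\lambda\to0\ \text{ as $|\eta|\to\infty$ or $s\to1$, uniformly for $|\lambda|\le1$.}
\end{gathered}
\end{equation}

\begin{prop}\label{prop:k}
The function $k=q_1^{-1}q_{-1}$ tends to $1$ at infinity in $Z$ and represents $[\gamma]$.
\end{prop}

\begin{proof}
Over $M$, the endomorphism $q_1^{-1}q_\lambda-1$ takes $v$ to the vector with components
$i(\lambda-1)\vartheta^j(a+i)^{-1}v_0$, $j<m$.
Over the exterior collar it is equal to $(\vartheta-H_1^s)^{-1}(H_1^s-H_\lambda^s)$.
By ellipticity and \eqref{eq:cpt}, it tends to zero at infinity in $Z$, uniformly for $|\lambda|\le1$.
The function $q_1^{-1}q_\lambda$ agrees with \eqref{eq:susp} at $\lambda=\pm1$.
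So the linear homotopy between them is invertible outside a compact subset of $Z\times(-1,1)$.
\end{proof}

\section{The symbol algebra}

\sub{Wiener--Hopf operators.}
For $f\in C_0(\R)$ let $W_f$ be the compression of $f(D_t)$ to $L^2(\R_+)$.
These operators generate the Wiener--Hopf algebra $\W$.
It contains the compact operators, and the quotient by them is $C_0(\R)$.
We call the quotient map the symbol; it takes $W_f$ to $f$.

\begin{lem}\label{lem:WH}
Let $(H,L)$ be admissible and $\rho>0$.
Then $\rho^{-1}D_t-H$, with the domain $\{v\in H^1(\R_+)\colon v(0)\in L\}$, is invertible.
Its inverse $R(H,L,\rho)$ is a matrix over $\W$ with symbol $(\tau/\rho-H)^{-1}$.
The inverse is norm continuous in $(H,L,\rho)$, and its norm does not depend on $\rho$.
\end{lem}

\begin{proof}
Extend $f\in L^2(\R_+)$ by zero, and put $w=(\rho^{-1}D_t-H)^{-1}f$ on the whole line.
Let $P$ be the projection onto $C^+(H)$ along $L$.
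The unique solution on the half-line is $w(t)-e^{i\rho tH}Pw(0)$.
The second term is a finite rank operator of $f$, and both terms are norm continuous in the data.
Changing $\rho$ amounts to conjugation by a unitary dilation.
\end{proof}

\sub{Symbols.}
Let $\Sigma(E)$ be the $C^*$-algebra of pairs
\[
 (f,g)\in C_0(T^*M,\End E)\oplus C_0(T^*Y,\W\otimes\End E)
\]
such that the symbol of $g(\eta)$ is $f(\eta,\cdot)$.
It is generated by the pairs $(f,W_f)$, because the operators $W_fW_{f'}-W_{ff'}$ generate the compact operators as an ideal of $\W$.
Let $i\colon C_0(T^*M^\circ,\End E)\to\Sigma(E)$ be the inclusion $f\mapsto(f,0)$.

We omit $E$ from the notation when it is the trivial line bundle.
An embedding of $E$ into a trivial bundle makes $\Sigma(E)$ a corner of a matrix algebra over $\Sigma$.
We use this to regard classes in $K_1(\Sigma(E))$ as classes in $K_1(\Sigma)$, and we treat the other algebras below in the same way.

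\begin{prop}\label{prop:class}
The operators $a_b(\eta)$ are self-adjoint, and $\bigl((a+i)^{-1},(a_b+i)^{-1}\bigr)\in\Sigma(E)$. Moreover,
\[
 [(\kappa(a),\kappa(a_b))]=i_*[\gamma]\quad\text{in } K_1(\Sigma).
\]
\end{prop}

\begin{proof}
By \eqref{eq:sys} and Lemma \ref{lem:WH}, the operators $a_b(\eta)\pm i$ are bijective.
Being symmetric, $a_b(\eta)$ is therefore self-adjoint. Put
\[
 K^s=1+R(H_1^s,L,\rho)\,(H_1^s-H_{-1}^s).
\]
By the resolvent identity, $K^s$ is invertible; its inverse is obtained by exchanging the subscripts $1$ and $-1$.
By \eqref{eq:cpt}, $K-1$ belongs to $C_0([0,1)\times T^*Y,\W\otimes\End E^m)$.
The symbol of $K$ is the restriction of $k$ to the exterior collar.

We have $(H_1^0-H_{-1}^0)v=(0,\dots,0,-2i\rho^{-m}a_m^{-1}v_0)$.
By \eqref{eq:sys}, $(K^0-1)v$ is the jet of $-2i(a_b+i)^{-1}v_0$.
Thus $(k|_{T^*M},K^0)$ is a triangular matrix over the unitization of $\Sigma(E)$, with the diagonal
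\[
 (\kappa(a),\kappa(a_b)),\ 1,\ \dots,\ 1 .
\]
In particular, the pair of resolvents lies in $\Sigma(E)$.

Let $\Sigma'$ be the algebra of pairs $(f,g)\in C_0(T^*M)\oplus C_0([0,1)\times T^*Y,\W)$ with $(f,g|_{s=0})\in\Sigma$.
It has homomorphisms
\[
 \Sigma\ \longleftarrow\ \Sigma'\ \longrightarrow\ C_0(Z),
\]
given by evaluating $g$ at $s=0$ and by taking the symbol of $g$. Both are the identity on the ideal $C_0(T^*M^\circ)$.
The quotient of $\Sigma'$ by this ideal is the contractible algebra $C_0([0,1)\times T^*Y,\W)$.
Hence the class $[(k,K)]\in K_1(\Sigma')$ comes from some $c\in K^1(T^*M^\circ)$.
The right arrow and Proposition \ref{prop:k} give $c=[\gamma]$.
The left arrow gives $i_*c=[(\kappa(a),\kappa(a_b))]$.
\end{proof}

\section{Semiclassical families}

\sub{Limit operators.}
A \emph{blow-up} is a net $(p_\alpha,h_\alpha)$ in $M\times(0,1]$, converging to some $(p,0)$, of one of two types.
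For the \emph{interior} type, $\dist(p_\alpha,Y)/h_\alpha\to\infty$; the point $p$ may lie on $Y$.
For the \emph{boundary} type, $p_\alpha\in Y$.
As a part of the data, we identify the fibers of $TM$ and $E$ at $p_\alpha$ with those at $p$
by continuous orthonormal frames, which contain $\partial_t$ if $p\in Y$.
Then the operators $\Theta_\alpha=\Theta_{p_\alpha,h_\alpha}$ take values in one space $L^2(\Omega,E_p)$.
Here $\Omega$ is $T_pM$ for the interior type and its inward half for the boundary type.

An element $S=(f,g)\in\Sigma(E)$ defines an operator $S_p$ on this space.
It is the Fourier multiplier $f(p,\cdot)$ for the interior type,
and the tangential Fourier multiplier $g(p,\cdot)$ for the boundary type.
Each map $S\mapsto S_p$ is a representation, and $\|S\|$ is the supremum of $\|S_p\|$ over all blow-ups.

Let $\chi_r$ be the characteristic function of $\{|z|\le r\}$.
The operator $S_p\chi_r$ is compact, since this holds for the generators $(f,W_f)$.

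\sub{The algebra $\D$.}
Let $T=(T_{x,h})$ be a bounded continuous function from $(0,1]$ to $\K(E)$.
For a blow-up, let $T_\alpha$ be the value of $T$ at $h_\alpha$ on the fiber containing $p_\alpha$.
We write $T\in\D(E)$ if the following two conditions hold.
\begin{itemize}
\item[(D1)] For every $\varepsilon>0$ there is $R$ such that $\|[\varphi,T_{x,h}]\|\le\varepsilon$
 whenever $h\le1/R$ and $\varphi\colon M_x\to[-1,1]$ has Lipschitz constant at most $1/(Rh)$.
\item[(D2)] There is $S\in\Sigma(E)$ such that
 $\|\chi_r(\Theta_\alpha T_\alpha\Theta_\alpha^*-S_p)\chi_r\|\to0$ for every blow-up and every $r$.
\end{itemize}
The element $S$ is unique, and $\|S\|\le\|T\|$. We denote it by $\sigma(T)$.

\begin{prop}\label{prop:ext}
The set $\D(E)$ is a $C^*$-algebra, and there is an exact sequence
\[
 0\longrightarrow C_0((0,1],\K(E))\longrightarrow\D(E)\stackrel{\sigma}\longrightarrow\Sigma(E)\longrightarrow0 .
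\]
\end{prop}

\begin{proof}
1. Both conditions pass to sums, adjoints, and uniform limits, and (D1) passes to products.
Let $T,T'\in\D(E)$, and let $\varepsilon$, $R$ be as in (D1) for $T'$.
Let $r'\ge r+R$, and let $\pi_\alpha=\Theta_\alpha^*\chi_{r'}\Theta_\alpha$.
Eventually $\pi_\alpha$ is the characteristic function of the ball of radius $r'h_\alpha$ about $p_\alpha$.
Apply (D1) to a function equal to $1$ on the ball of radius $rh_\alpha$ and to $0$ outside the larger ball.
This gives $\|(1-\pi_\alpha)T'_\alpha\Theta_\alpha^*\chi_r\|\le\varepsilon$.
On the other hand,
\[
 \chi_r\Theta_\alpha T_\alpha\pi_\alpha T'_\alpha\Theta_\alpha^*\chi_r\ \longrightarrow\ \chi_rS_p\chi_{r'}S'_p\chi_r .
\]
Since $S'_p\chi_r$ is compact, the right side tends in norm to $\chi_rS_pS_p'\chi_r$ as $r'\to\infty$.
Hence $TT'\in\D(E)$ and $\sigma(TT')=SS'$.

2. Let $\psi(y,z)\in\End E_y$ be a continuous compactly supported function on $TM$.
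For small $h$, let $Q_h(\psi)$ be the operator on $M_x$ with the kernel
\[
 h^{-n}\,\psi\bigl(y,-h^{-1}\exp_y^{-1}y'\bigr),
\]
where $E_{y'}$ is identified with $E_y$ by parallel transport. Extend it to all $h\le1$ by a cutoff in $h$.
The kernel is supported in $\dist(y,y')\le Ch$. Schur's test shows that $Q(\psi)$ is bounded and satisfies (D1).
For any blow-up, the rescaled kernels converge to $\psi(p,z-z')$ uniformly on bounded sets.
So (D2) holds with $S=(\hat\psi,W_{\hat\psi})$, where $\hat\psi$ is the fiberwise Fourier transform.
These elements generate $\Sigma(E)$. Hence $\sigma$ is surjective.

3. Clearly $C_0((0,1],\K(E))\subset\Ker\sigma$. Conversely, let $\sigma(T)=0$.
For every $r$, the compressions of $T_{x,h}$ to balls of radius $rh$ tend to zero as $h\to0$, uniformly in the centers.
Indeed, a net violating this has a convergent subnet on which $\dist(p_\alpha,Y)/h_\alpha$ either tends to infinity or is bounded.
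In the second case move the centers to $Y$ and enlarge $r$. In both cases we contradict (D2).

Take $\varepsilon$ and $R$ as in (D1), and let $h$ be small.
Using a maximal $CRh$-separated subset of $M_x$, choose functions $\varphi_{lj}$ with
\[
 \sum_{l=1}^{l_0}\sum_j\varphi_{lj}^2=1 .
\]
They can be taken with Lipschitz constants at most $1/(2Rh)$ and with supports in balls of radius $O(Rh)$,
the supports being disjoint for each fixed $l$. The number $l_0$ does not depend on $R$, $h$, or $x$.

For every choice of signs, (D1) applies to $\varphi=\sum_j\pm\varphi_{lj}$ and gives
$\|\varphi^2T_{x,h}-\varphi T_{x,h}\varphi\|\le\varepsilon$. Averaging over the signs, we get
\[
 \Bigl\|\sum_j\varphi_{lj}^2T_{x,h}-\sum_j\varphi_{lj}T_{x,h}\varphi_{lj}\Bigr\|\le\varepsilon .
\]
The second sum is block diagonal, so its norm tends to zero with $h$ by the previous paragraph.
Summing over $l$ gives $\limsup_{h\to0}\sup_x\|T_{x,h}\|\le l_0\varepsilon$. Since $\varepsilon$ is arbitrary, $T$ vanishes at $h=0$.
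\end{proof}

\sub{The resolvent.}
Normality is essential in the proof of (D1) below.

\begin{prop}\label{prop:res}
The family $T_h=(h^mA_B+i)^{-1}$ belongs to $\D(E)$, and its symbol is $S=\bigl((a+i)^{-1},(a_b+i)^{-1}\bigr)$.
\end{prop}

\begin{proof}
The family is continuous by Proposition \ref{prop:cont} and the functional calculus, and $\|T_h\|\le1$.

(D1). Mollifying $\varphi$ at scale $h$ changes it by $O(1/R)$ in the uniform norm.
So we may assume that $\varphi$ is smooth and $h^k|\nabla^k\varphi|\le C/R$ for $1\le k\le m$.
Let $\|f\|=1$ and $u=T_hf$. Regard $B_j$ as an operator of order $j$ on the collar, followed by restriction to $Y$.
Since $B_ju=0$ on $Y$, we have $B_j(\varphi u)=[B_j,\varphi]u$ there.
The Leibniz rule, the trace theorem, and \eqref{eq:apriori} give
\[
 |h^jB_j(\varphi u)|_{m-j,h}\le C/R,\qquad \|[h^mA,\varphi]u\|\le C/R .
\]
By Lemma \ref{lem:corr} there is $w$ with $\|w\|_{m,h}\le C/R$ and $\varphi u-w\in\dom A_B$.
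Then $(h^mA_B+i)(\varphi u-w)=\varphi f+O(1/R)$.
Applying $T_h$, we obtain $\|\varphi T_hf-T_h\varphi f\|\le C/R$.

(D2). Suppose that it fails. Then there are a blow-up, a number $r$, and unit vectors $f_\alpha=\chi_rf_\alpha$ such that
$\chi_r(u_\alpha-S_pf_\alpha)$ stays away from zero, where $u_\alpha=\Theta_\alpha T_\alpha\Theta_\alpha^*f_\alpha$.
Passing to a subnet, assume that $f_\alpha\to f$ and $u_\alpha\to u$ weakly in $L^2(\Omega)$.

By \eqref{eq:apriori}, on each ball the $H^m$-norms of $u_\alpha$ are eventually bounded by a constant independent of the ball.
Hence $u\in H^m(\Omega)$, and $u_\alpha\to u$ weakly in $H^m$ on every ball.
The rescaled coefficients converge, so $(a(p,D)+i)u=f$.
For the boundary type, $u$ also satisfies the principal boundary conditions frozen at $p$.
The full or the tangential Fourier transform now shows that $u=S_pf$.

By Rellich's theorem, $\chi_ru_\alpha\to\chi_ru$ in norm.
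Since $S_p\chi_r$ is compact, $S_pf_\alpha\to S_pf$ in norm. This is a contradiction.
\end{proof}

\section{Index theorem}

The kernel in Proposition \ref{prop:ext} is contractible, so $\sigma$ induces an isomorphism in $K$-theory.
Composing its inverse with evaluation at $h=1$, we obtain a homomorphism
\[
 \mu\colon K_1(\Sigma)\longrightarrow K_1(\K)=K^1(X).
\]

\sub{Closed manifolds.}
We use the family index theorem in the following form.
Let $M'\to X$ be a bundle of closed manifolds.
The $C^*$-algebra of its fiberwise tangent groupoid is an extension of $C_0(T^*M')$ by $C_0((0,1],\K)$.
The resulting map $K^0(T^*M')\to K^0(X)$ is the analytical index;
see \cite[Section II.5]{Co}, \cite{MoP}, and \cite{LMN} for continuous families.
By \cite{AS} it is equal to the topological index.
Replacing $X$ by $X\times S^1$ gives the same statement for $K^1$.

\begin{thm}\label{thm:ind}
Let $\gamma$ be a self-adjoint family of any order. Then
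\[
 \inda(\gamma)=\indt(\gamma)\quad\text{in }K^1(X).
\]
\end{thm}

\begin{proof}
The preimage of $C_0(T^*M^\circ)$ in $\D$ is generated by $C_0((0,1],\K)$ and the families $Q(\psi)$
with $\psi\in C_c(TM^\circ)$.
This is the $C^*$-algebra of the fiberwise tangent groupoid of $M^\circ$.
It embeds into the corresponding algebra of the fiberwise double $M'$ of $M$.
The embedding is extension by zero on symbols, and it induces the identity of $K^1(X)$ at $h=1$.
The topological index also commutes with extension by zero. So the theorem just quoted gives $\mu\circ i_*=\Ind_M$.

By Proposition \ref{prop:res}, the family $\kappa(h^mA_B)$ is a unitary in the unitization of $\D(E)$.
Its symbol is $(\kappa(a),\kappa(a_b))$, and its value at $h=1$ is $\kappa(A_B)$.
Using Proposition \ref{prop:class}, we obtain
\[
 \inda(\gamma)=\mu\,[(\kappa(a),\kappa(a_b))]=\mu\,i_*[\gamma]=\Ind_M[\gamma].\qedhere
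\]
\end{proof}

\section{Reduction to the boundary}

\sub{The boundary class.}
For $\zeta\ne0$, let $P^+(\zeta)$ be the projection of $E^m$ onto $C^+(\zeta)$ along $C^-(\zeta)$.
By Proposition \ref{prop:trans}, both arrows in
\[
 L\xrightarrow{\ P^+\ }C^+\xrightarrow{\ b\ }G
\]
are isomorphisms. Let $\Z_2$ act on $T^*Y\times\R$ by $\iota$, on $L$ by $\nu$, and on $G_j$ by $(-1)^{j+1}$.
The composition is equivariant, by \eqref{eq:sym} and because $b(1-P^+)=-bP^+$ on $L$.
The bundles $L$ and $G$ are defined over the zero section as well. So we obtain a class
\[
 \Phi(\gamma)=[L,G,bP^+]\in\KZ^0(T^*Y\times\R).
\]

\sub{The two-sided collar.}
Put $U=T^*M\times\R$, $U_Y=U|_Y$, and $I=(-1,1)$. Consider the closed subset
\[
 \widehat Z=(U\times\{0\})\cup(U_Y\times I)
\]
of $U\times I$. Its part $s\ge0$ is $Z\times\R$.
The involution $(\xi,\lambda,s)\mapsto(-\xi,(-1)^m\lambda,-s)$ of $U\times I$ preserves $\widehat Z$.

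Extend the family \eqref{eq:Hs} to negative $s$ by the rule
\begin{equation}\label{eq:sym2}
 H^{-s}(\iota\zeta)=-\nu H^s(\zeta)\nu .
\end{equation}
By \eqref{eq:sym} this is consistent at $s=0$, and $H^{-1}=-J_L$.
Formulas \eqref{eq:q0} and \eqref{eq:qs} now define $q$ on all of $\widehat Z$.
Let $\nu'$ be $\nu$ with its first diagonal entry replaced by $(-1)^m$.
Then \eqref{eq:q0} intertwines $\nu$ with $\nu'$, and $\vartheta-H^s$ intertwines $\nu$ with $-\nu$.
Hence $N$ intertwines $\nu'$ with $-\nu$, and $q$ is equivariant everywhere. It defines a class
\[
 \widehat\gamma\in\KZ^0(\widehat Z),\qquad \widehat\gamma\,|_{Z\times\R}=[\gamma].
\]

Identifying $I$ with $\R$, write $U_Y\times I=(T^*Y\times\R)\times\C$ with the complex coordinate $\tau+is$.
Let $\sgn$ be the non-trivial character of $\Z_2$.
Let $\beta\in\KZ^0(\C)$ be the class of multiplication by the complex coordinate, acting from the trivial character to $\sgn$.
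We use the same letter for the underlying Bott class.

\begin{prop}\label{prop:product}
The restriction of $\widehat\gamma$ to $U_Y\times I$ is equal to $\Phi(\gamma)\cdot\beta$.
\end{prop}

\begin{proof}
Call a continuous family $H^s(\zeta)$, defined for $|\zeta|\ge1$ and $|s|\le1$, \emph{good}
if it satisfies \eqref{eq:sym2}, $H^1=J_L$, and $(H^s,L)$ is admissible for $s\ge0$.
A good family extends to all $\zeta$ with the same symmetry and with $H^{\pm1}=\pm J_L$,
uniquely up to a linear homotopy.
So it defines a class $[\vartheta-H^s]\in\KZ^0(U_Y\times I)$, which is invariant under homotopies of good families.
The restriction of $\widehat\gamma$ is such a class.

Since $\Psi$ contracts the admissible operators, any two good families with the same $H^0$ are homotopic.
Moreover, a homotopy of $H^0$ through admissible operators satisfying \eqref{eq:sym} lifts to good families,
by the formula $H^s=\Psi_s(H^0,L)$ for $s\ge0$.
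We may therefore deform $H^0$ and then choose any good family through the result.

First deform $H$ linearly to $i(2P^+-1)$. This does not change $C^\pm$.
The subspaces $C^\pm$ are the graphs of maps $u_\pm\colon L^\perp\to L$.
The map $u=(u_+-u_-)/2$ is invertible, because $C^+\cap C^-=0$.
Next move $u_\pm$ linearly to $\pm u$, which keeps their difference fixed.
Finally, deform $u$ to its unitary part, which we still denote by $u$.
During the last two steps we take $H$ equal to $\pm i$ on the two graphs. All the steps respect \eqref{eq:sym}.

We arrive at $H^0=i\smatr{0&u^*\\u&0}$ on $L^\perp\oplus L$, where $u(\iota\zeta)=-\nu u(\zeta)\nu$.
With $c=\sqrt{1-s^2}$, put
\[
 H^s=i\matr{s&cu^*\\cu&-s}.
\]
Then $(H^s)^2=-1$, and for $s>-1$ the $i$-eigenspace of $H^s$ is a complement of $L$.
So this family is good. It gives
\[
 \vartheta-H^s=\matr{\vartheta-is&-icu^*\\-icu&\vartheta+is}.
\]
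Up to the positive factors $c$ and $\rho$, which can be deformed to $1$,
this is the standard representative of the product $[L,L^\perp,-iu^*]\cdot\beta$.
Here $\Z_2$ acts on $L$ by $\nu$ and on $L^\perp$ by $-\nu$.

It remains to identify the first factor. The map $u^*$ is homotopic to $(u_+-u_-)^{-1}$.
For $l\in L$ put $y=(u_+-u_-)^{-1}l$. Then $l=(y,u_+y)-(y,u_-y)$, so $bP^+l=by$.
Since $b\colon L^\perp\to G$ is an equivariant isomorphism for all $\zeta$, the first factor is $\Phi(\gamma)$.
\end{proof}

\sub{Halves.}
From now on in this section, $m+n$ is odd and the fibers are oriented.
Then $U\times I$ is an oriented vector bundle of even rank, on which $\Z_2$ acts by $-1$.
For odd $m$ it has rank $n+2$ and base $M$. For even $m$ it has rank $n+1$ and base $M\times\R$.
The same is true of $T^*Y\times\R$, with the rank smaller by two.
We orient $T^*Y\times\R$ by the boundary orientation, and we orient $U\times I$ so that
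$(T^*Y\times\R)\times\C$ has the product orientation.
Proposition \ref{prop:half} provides, for each of these bundles, a homomorphism $\hf$
from equivariant to ordinary $K$-theory.

Let $j$ be the composition
\[
 K^0(U_Y\times I)\ \cong\ K^0(U_Y\times(0,1))\longrightarrow K^0(Z\times\R),
\]
where both the isomorphism and the arrow come from extension by zero.

\begin{prop}\label{prop:loc}
Every $c\in\KZ^0(\widehat Z)$ satisfies $c|_{Z\times\R}=j\,\hf\bigl(c|_{U_Y\times I}\bigr)$.
\end{prop}

\begin{proof}
Consider the exact sequence of the pair $(U\times I,U\times\{0\})$. We have
\[
 \KZ^*\bigl(U\times(I\setminus0)\bigr)=K^*(U\times(0,1))\cong K^*(U\times I).
\]
Under this identification, the map to $\KZ^*(U\times I)$ is the transfer.
By Proposition \ref{prop:half}(3) it is injective in both degrees.
Hence the restriction $\KZ^0(U\times I)\to\KZ^0(U)$ is surjective.
It follows that $c$ is a sum of classes of the following two kinds. We check the formula for each kind.

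1. The class $c$ vanishes on $U\times\{0\}$. Then it is the extension by zero of some
\[
 y\in\KZ^0\bigl(U_Y\times(I\setminus0)\bigr)\cong K^0(U_Y\times I).
\]
The left side of the formula is $jy$. The right side is $j\,\hf(\tr y)=jy$.

2. The class $c$ is the restriction of some $\tilde c\in\KZ^0(U\times I)$.
The left side is then restricted from the group $K^0(U\times[0,1))$, which is zero.
By Proposition \ref{prop:half}(1), $\hf(c|_{U_Y\times I})$ is the restriction of
$\hf\,\tilde c\in K^0(U\times I)\cong K^0(U\times(0,1))$.
So the right side is obtained by extending $\hf\,\tilde c$ by zero to $U\times[0,1)$ and restricting to $Z\times\R$.
It vanishes as well.
\end{proof}

\begin{thm}\label{thm:bd}
Let $\gamma$ be a self-adjoint family of order $m$ on oriented fibers of dimension $n$, with $m+n$ odd. Then
\[
 \inda(\gamma)=\Ind_Y\bigl(\hf\,\Phi(\gamma)\bigr)=\Ind_Y\bigl(\hf(\sgn\cdot\Phi(\gamma))\bigr).
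\]
In particular, $2\inda(\gamma)=\Ind_Y[L,G,bP^+]$, where the involution is forgotten.
\end{thm}

\begin{proof}
Propositions \ref{prop:product}, \ref{prop:loc}, and \ref{prop:half}(4) give
\[
 [\gamma]=j\,\hf\bigl(\Phi(\gamma)\cdot\beta\bigr)=j\bigl(\hf\,\Phi(\gamma)\cdot\beta\bigr).
\]
Since $t=-s$, we have $t+i\tau=i(\tau+is)$. Thus $\beta$ is the Bott class of index one on the cotangent bundle of the normal line.
So $y\mapsto j(y\beta)$ is the Atiyah--Singer direct image for the embedding of $Y$ into the exterior collar.
The topological index commutes with direct images, and Theorem \ref{thm:ind} gives the first equality.
The second is the first one for the opposite orientation.
Their sum gives the last claim, by Proposition \ref{prop:half}(2).
\end{proof}

\sub{First order operators on a surface.}
Let $m=1$ and $n=2$. In \cite{P2} a boundary condition is encoded by a self-adjoint automorphism $T$
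of a bundle isomorphic to $L$, and $F$ is the negative subbundle of $T$.
By \cite[Sections 8 and 9]{P2}, we may assume that $A$ is a Dirac operator and $T^2=1$.
Identify $L^\perp$ with $L$ by means of $a(dt)$. Then over the boundary
\[
 a=\matr{T\eta&\tau\\\tau&-T\eta}\quad\text{on } L\oplus L^\perp,
 \qquad bP^+=\frac{i}{2|\zeta|}\,(T\eta+i\lambda).
\]
Let $\beta'$ be the equivariant Bott class of the coordinate $\eta+i\lambda$.
The conjugate coordinate has the class $-\sgn\cdot\beta'$. Hence
\[
 \Phi(\gamma)=\bigl([L]-[F]\bigr)\beta'-\sgn\cdot[F]\,\beta' .
\]
The second equality of Theorem \ref{thm:bd} gives $\inda(\gamma)=-\Ind_Y([F]\beta')$.
This is the direct image of $[F]$ along the boundary circles, up to the sign convention for the map
$K^0(X\times S^1)\to K^1(X)$. So it is the formula of \cite{P2}.

\section{Universality of the analytical index}

We first make a family of index zero invertible by adding finitely many rows and columns.
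Then we realize these rows and columns by a differential operator.

\begin{lem}\label{lem:border}
Suppose that $\inda(A,B)=0$.
Then there are a map $Q\colon\C^l\to L^2(M_x,E)$, given by $l$ smooth sections of $E$,
and a continuous Hermitian $l\times l$ matrix function $c$ on $X$ such that
$\smatr{A_B&Q\\Q^*&c}$ is invertible for every $x$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the algebra of adjointable operators on $\HH(E)$, and let $f=\frac2\pi\arctan$.
The operator $P=(1+f(A_B))/2$ defines a projection $\bar P$ in $\mathcal B/\K(E)$, and $e^{2\pi iP}=\kappa(A_B)$.
By the six-term exact sequence, $[\bar P]$ comes from $K_0(\mathcal B)$.
Hence some $\bar P\oplus1_k\oplus0_{k'}$ is homotopic to a liftable projection, and so lifts to a projection itself. Put
\[
 A''=(1+|A_B|)^{\oplus k}\oplus(-1-|A_B|)^{\oplus k'},\qquad A'=A_B\oplus A''.
\]
We have found a self-adjoint involution $\Gamma$ such that $K=\Gamma-f(A')$ is compact.

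For a bounded continuous function $u$, write $u_r=u(A'/r)$. As $r\to\infty$, both $u_rK$ and $Ku_r$ tend to $u(0)K$ in norm.
Take $\psi(z)=(1+z^2)^{-1/2}$ and $g(z)=z\psi(z)$.
The function $f(z)g(z/r)-|g(z/r)|$ tends to zero uniformly. Therefore
\[
 \Gamma\,\bigl(A'/r+\psi_r\Gamma\psi_r\bigr)\,\psi_r=\Gamma g_r+\Gamma\psi_r\Gamma\psi_r^2=|g|_r+\psi_r^3+o(1).
\]
The right side is invertible for large $r$, and $\psi_r$ is a bijection onto $\dom A'$.
So the compact self-adjoint perturbation $r\psi_r\Gamma\psi_r$ makes $A'$ invertible.

Approximate this perturbation by a finite rank operator $-Q'JQ'^*$.
Here $J$ is a diagonal matrix with entries $\pm1$, and the columns of $Q'$ are elements of the Hilbert module.
By the Schur complement formula, $\smatr{A'&Q'\\Q'^*&J}$ is invertible.
Split $Q'$ into components $Q$ and $Q''$ according to $A'=A_B\oplus A''$, and eliminate the invertible block $A''$.
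This gives an invertible operator of the required form, with $c=J-Q''^*(A'')^{-1}Q''$.
A small perturbation makes the columns of $Q$ smooth.
\end{proof}

\begin{thm}\label{thm:uni}
Let the fibers of $M$ be connected, and let $\gamma_1,\gamma_2$ be self-adjoint families of order $m$.
The following conditions are equivalent.
\begin{enumerate}
\item $\inda(\gamma_1)=\inda(\gamma_2)$.
\item There are invertible self-adjoint families $\delta_1,\delta_2$ of order $m$ with the following property.
 After a unitary identification of the bundles, $\gamma_1\oplus\delta_1$ and $\gamma_2\oplus\delta_2$
 have the same boundary conditions and differ by a self-adjoint bundle endomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
($2\Rightarrow1$) The two sums are joined by a linear homotopy.

($1\Rightarrow2$) Write $\gamma_i=(A_i,B^{(i)})$. Let $(A,B)$ be the family $A_1\oplus(-A_2)$ with the given boundary conditions,
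and let $E$ be its bundle. Its index is zero. Take $Q$ and $c$ from Lemma \ref{lem:border}.

Let $D$ be the operator $d+d^*$ on $\C^l$-valued forms, with the absolute boundary condition.
Its $m$-th power is given by the conditions that the normal part of $D^j\omega$ vanishes on $Y$ for $j<m$.
These conditions are normal, because the symbol of $D$ at $dt$ is invertible.
Conditions (E) and (S) follow from those for $D$, by induction on $m$ and elliptic regularity.
So $D^m$ is a self-adjoint family.
Its kernel consists of the constant functions and the absolute harmonic forms of positive degree.
The dimension of the kernel is locally constant in $x$, so the non-zero spectrum is uniformly separated from zero.

Let $\tilde Q\colon\C^l\to E$ be the bundle map whose columns are those of $Q$, multiplied by $\operatorname{vol}(M_x)^{1/2}$.
Write $\omega=\omega^0+\omega^+$ for the parts of zero and positive degree. Define a self-adjoint bundle endomorphism by
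\[
 V(u,\omega)=\bigl(\tilde Q\omega^0,\ \tilde Q^*u+c\,\omega^0+\omega^+\bigr).
\]
Put $\delta_2=(A_B\oplus rD^m)+V$. Its compression to $L^2(E)\oplus\Ker D$ is the invertible operator
$\smatr{A_B&Q\\Q^*&c}\oplus1$.
For large $r$, its compression to $(\Ker D)^\perp$ has an inverse of norm $O(1/r)$.
The off-diagonal blocks are bounded independently of $r$.
By the Schur complement formula, $\delta_2$ is invertible for all $x$ once $r$ is large.

For large $r$ the family
\[
 \delta_1=\matr{-A_2&1\\1&A_2}\oplus(rD^m+1)
\]
is invertible too, since the square of its first summand is at least $1$.
Up to the order of summands, both $\gamma_1\oplus\delta_1$ and $\gamma_2\oplus\delta_2$
differ from $A_1\oplus(-A_2)\oplus A_2\oplus rD^m$ by bundle endomorphisms.
\end{proof}

\section{Examples}\label{sec:ex}

\sub{Normality.}
On $(\R/2\pi\Z)\times[0,1]$ take $A=D_y^2+D_t^2$ with the conditions
\[
 u=0\ \text{ at }t=1,\qquad (D_y+z)u=\varepsilon\,\partial_tu\ \text{ at }t=0,
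\]
where $z\in\C$, $\varepsilon\in\R$, and $|z|,|\varepsilon|\le1/4$.
Condition (E) holds, since $\eta+\varepsilon|\eta|\ne0$ for $\eta\ne0$.
Condition (S) holds if $\varepsilon\ne0$ and $z$ is real.
It also holds if $\varepsilon=0$ and $z\ne0$, because the problem is then the Dirichlet problem.
In both cases $(A+i,B)$ is bijective, so the resolvent is continuous in $(z,\varepsilon)$ as in Proposition \ref{prop:cont}.
Only (N) fails, at $\varepsilon=0$.

Consider the loop
\[
 (z,\varepsilon)=\tfrac14(\cos\theta,\sin\theta)\ \text{ for }0\le\theta\le\pi,\qquad
 (z,\varepsilon)=(\tfrac14e^{i\theta},0)\ \text{ for }\pi\le\theta\le2\pi,
\]
and a second loop with the same $\varepsilon$ and with $z=1/4$. The two loops have identical principal symbols.

The Fourier mode $e^{iky}$ contributes to the kernel exactly when $k+z+\varepsilon k\coth k=0$, where $k\coth k=1$ for $k=0$.
This forces $k=0$ and $z+\varepsilon=0$. So the second loop is invertible.
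The first loop has a kernel only at $\theta=3\pi/4$.
There a simple eigenvalue crosses zero, since the eigenvalues of the Robin problem $u'(0)=u(0)\cot\theta$, $u(1)=0$
are strictly monotone in $\theta$.
Thus the spectral flows are $\pm1$ and $0$. Without (N), no formula in terms of principal symbols can hold.

\sub{Parity.}
Let $m+n$ be even. We construct a loop of operators of order $m$ on the torus $T^n$ with non-zero spectral flow.
The boundary is empty here, so the index cannot be a function of boundary data.
Recall that on $T^n$ the spectral flow is, up to sign, the integral over $S^1\times S^*T^n$
of the Chern character of the positive eigenbundle of the symbol \cite[Section 7]{APS}.

If $m$ and $n$ are odd, take the $m$-th power of the Dirac operator twisted by a bundle over $S^1\times T^n$
whose Chern character has non-zero integral.

Let $m$ and $n$ be even. The polynomial map
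$P(\xi)=|\xi|^{m-2}(2\xi_n\xi-|\xi|^2e_n)$ restricts to a self-map of $S^{n-1}\subset\R^n$ of degree $\pm2$.
Indeed, the regular value $e_n$ has the two preimages $\pm e_n$, and the antipodal map preserves orientation.
Choose a sphere $S^{n+1}\subset\R^{2n+1}$ having linking number one with $S^{n-1}$,
and a smooth map $g\colon S^1\times T^n\to S^{n+1}$ of degree one.
Let $\mathrm{cl}$ be an irreducible self-adjoint Clifford multiplication of $\R^{2n+1}$. Then
\[
 a(\xi)=\mathrm{cl}\bigl(P(\xi)-|\xi|^mg\bigr)
\]
is a self-adjoint elliptic polynomial symbol of degree $m$.
Its positive eigenbundle is pulled back from the Bott bundle on $S^{2n}$ by a map of degree $\pm2$.
So the spectral flow is $\pm2$.

\sub{Orientability.}
Choose $X$ and $g\colon X\to U(l)$ such that $[g]\ne0$ in $K^1(X)$ and $g^2$ is null-homotopic.
For instance, $X$ can be the suspension of $\R P^2$.
On the M\"obius band $(\R\times[-1,1])/((y,t)\sim(y+1,-t))$ consider the operator
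\[
 A=\matr{D_y&D_t\\D_t&-D_y}.
\]
It acts on pairs of $\C^l$-valued functions such that
\[
 u_1(y+1,-t)=g(x)u_1(y,t),\qquad u_2(y+1,-t)=-g(x)u_2(y,t).
\]
With the boundary condition $u_2=0$, this is a self-adjoint family.

The pairs $(f(y),0)$ form a reducing subspace, on which $A$ acts as $D_y$ with the condition $f(y+1)=g(x)f(y)$.
Expand $u_1$ in cosines and $u_2$ in sines of multiples of $\pi(t+1)/2$.
This shows that $A_B^2\ge\pi^2/4$ on the orthogonal complement. Hence the index is $\pm[g]\ne0$.

The monodromy around the boundary circle is $g^2$.
A null-homotopy of $g^2$ identifies the bundle, the symbol, and the boundary condition near the boundary
with those for $g=1$. For $g=1$ the index is zero.

\appendix
\section{Halves of equivariant classes}

Let $V$ be an oriented Euclidean vector bundle of rank $2r$ over a compact space, or over the product of a compact space with $\R$.
Let $\Z_2$ act on $V$ by $-1$ and trivially on the base.
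Denote by $\bar x$ the non-equivariant class underlying $x$.
The transfer $\tr\colon K^*(V)\to\KZ^*(V)$ sends a cycle to the sum of this cycle and its image under the involution.
It commutes with extension by zero and satisfies $x\cdot\tr y=\tr(\bar x y)$.
On a space with the trivial action, the transfer is multiplication by $1+\sgn$.

\begin{prop}\label{prop:half}
There is a homomorphism $\hf\colon\KZ^*(V)\to K^*(V)$ with the following properties.
\begin{enumerate}
\item[(1)] It commutes with restriction to closed subsets of the base.
\item[(2)] $\hf(x)+\hf(\sgn\cdot x)=\bar x$, and reversing the orientation exchanges the two summands.
\item[(3)] $\hf(\tr y)=y$.
\item[(4)] On $V\oplus\C$ with the product orientation, $\hf(x\cdot\beta)=\hf(x)\cdot\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V_0$ be $V$ with the trivial action.
The bundle $\Lambda^*V\otimes\C$, graded by the parity of the degree, carries two anticommuting Clifford multiplications
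\[
 c(v)=v\wedge{}+v\lrcorner\,,\qquad \hat c(w)=i\,(w\wedge{}-w\lrcorner\,).
\]
For a positive orthonormal frame, put $\Gamma=(-i)^rc(e_1)\cdots c(e_{2r})$.
This is an even involution, independent of the frame. It anticommutes with $c(v)$ and commutes with $\hat c(w)$.
Let $\Z_2$ act on $\Lambda^*V\otimes\C$ by $\Gamma$.
Then $c(v)+\hat c(w)$ defines a class $\theta\in\KZ^0(V\oplus V_0)$.

This class is multiplicative for direct sums.
For $V=\C$, the module $\Lambda^*V\otimes\C$ is a graded tensor product of two modules of dimension two,
and $\Gamma$ is the grading of the first factor.
So in this case $\theta=\pm\beta\cdot\bar\beta$.
For a trivial $V$, the class $\theta$ is thus a product of equivariant Bott classes, up to sign.
By equivariant Bott periodicity \cite{At} and the Mayer--Vietoris sequence,
multiplication by $\theta$ is an isomorphism
\[
 K^*(V_0)\oplus\sgn\cdot K^*(V_0)=\KZ^*(V_0)\longrightarrow\KZ^*(V\oplus V_0\oplus V_0)
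\]
for every $V$.

Denote the coordinates on the last bundle by $(v,w,w')$.
For $x\in\KZ^*(V)$ there are unique $y_0,y_1\in K^*(V)$ such that
\begin{equation}\label{eq:half}
 x(v)\cdot\bar\theta(w,w')=\theta(v,w)\cdot(y_0+\sgn\cdot y_1)(w').
\end{equation}
Put $\hf(x)=y_0$. Property (1) is clear, and $\hf(\sgn\cdot x)=y_1$.
Reversing the orientation changes the sign of $\Gamma$ and so multiplies $\theta$ by $\sgn$. This exchanges $y_0$ and $y_1$.

The cyclic permutation of the three coordinates is joined to the identity in $SO(3)$. Hence, non-equivariantly,
\begin{equation}\label{eq:rot}
 y(v)\cdot\bar\theta(w,w')=\bar\theta(v,w)\cdot y(w')\qquad\text{for all }y\in K^*(V).
\end{equation}
Forgetting the action in \eqref{eq:half} and comparing with \eqref{eq:rot}, we get $\bar x=y_0+y_1$. This proves (2).

Applying the transfer to \eqref{eq:rot} gives $(\tr y)\cdot\bar\theta=\theta\cdot(1+\sgn)y$, which is (3).

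Finally, multiply \eqref{eq:half} by the class $\pm\beta\cdot\bar\beta\cdot\bar\beta$ on three copies of $\C$.
By the multiplicativity of $\theta$, the result is equation \eqref{eq:half} for $V\oplus\C$,
with $x\beta$ and $y_i\bar\beta$ in place of $x$ and $y_i$. This proves (4).
\end{proof}

\end{document}
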